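\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\renewcommand{\labelitemi}{$\star$}

\begin{document}

\begin{center}
{\bf MULTILAYERS IN FOUR DIMENSIONS:\\ SUPERSYMMETRY FROM LORENTZ INVARIANCE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
We show that a four-dimensional light-cone string whose unitary internal
theory carries spin is Lorentz invariant only if it is an $N=1$ superstring.
Neither fermions nor supersymmetry are assumed. For a world-sheet made of
several layers, this fixes the thickness and excludes the bilayer. A multilayer
with ten angles meets all the conditions. It has no tachyon and is
supersymmetric in space-time.

\section{Introduction}

Attal \cite{A} proposed to picture the fermions of a string in $\mathbb R^4$ as
twists of a bilayer. The angle of the bilayer is a compact boson, which becomes
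a free Dirac fermion when the half-thickness is tuned to a value $\delta_0$.
That computation is made on a fixed world-sheet. It does not tell whether a
layered surface can be a consistent quantum string, or why the thickness should
be tuned. Here we allow any number of layers, moving with $M$ independent
angles, and we ask only that the free quantum string be Lorentz invariant. We
find that:
\begin{itemize}
\item the tensions $\mu_j$ of the layers and their distances $\delta_j$ to the
core must satisfy $\sum\mu_j\delta_j^2=1/\pi$;
\item the angles must generate an $N=1$ supercurrent of central charge $9$;
\item $M=1$ is impossible, $M\le10$, and a massless graviton requires $M=10$;
\item an explicit multilayer with $M=10$ is Lorentz invariant, and its massless
states form the $N=8$ supergravity multiplet.
\end{itemize}
The first three statements are special cases of a theorem about an arbitrary
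unitary internal conformal field theory, stated at the end of Section 5.

It is classical that a supercurrent of the right central charge is
\emph{sufficient} for Lorentz invariance \cite{GSW}. Its role in
four-dimensional models is known when the transverse fermions are put in from
the start \cite{ABKW,KLT}. The closest converse known to us relates the
super-Poincar\'e algebra of the Green--Schwarz string to an extended
superconformal algebra \cite{CP}, and there too the fermions are given. A spin
current of arbitrary level appears in the axionic string \cite{DG,DDHM}, where a
one-loop condition relates the level to the central charge. We recover that
condition and find a second, independent one. Together they leave only the
superstring. Bosonized four-dimensional superstrings are well known \cite{LLS},
and so is the superstring obtained in Section 6. What is new in that section is
its realization by layers.

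\section{Action}

A multilayer consists of:
\begin{itemize}
\item an immersion $X$ of an oriented surface $\Sigma$ in $\mathbb R^4$, whose
normal bundle is seen as a complex line bundle, with a unit section $n$ and a
connection $\nabla^\perp n=iTn$;
\item angles $\theta:\Sigma\to\mathbb R^M/\Gamma$, and a vector
$e\in\mathbb R^M$ with $2\pi e\in\Gamma$;
\item finitely many layers $X+Y_j$ of tensions $\mu_j>0$, where
\[
Y_j=z_jn,\qquad z_j=\delta_j\exp i\big(u_j(\theta)+\alpha_j\big).
\]
\end{itemize}
The $\delta_j>0$ and $\alpha_j$ are constants. The linear forms $u_j$ span the
dual of $\mathbb R^M$ and satisfy $u_j(e)=1$. The lattice $\Gamma$ fixes the
layers or permutes identical ones. A change of frame $n\to e^{i\alpha}n$ is
compensated by $\theta\to\theta-\alpha e$, so $D\theta=d\theta+eT$ is invariant.
The bilayer has $M=1$, $z_\pm=\pm\delta e^{i\theta}$ and $\Gamma=\pi\mathbb Z$.

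Let $h_Y$ be the shape operator in the normal direction $Y$. The differential of
$X+Y$ has tangential part $1-h_Y$ and normal part $\nabla^\perp Y$. The area
element is therefore multiplied by
\[
1-\operatorname{tr}h_Y+\det h_Y+\tfrac12|\nabla^\perp Y|^2+O(\delta^3).
\]
The Gauss curvature is $\mathcal K=\det h_n+\det h_{in}$, and expanding the
determinant gives
\[
\det h_{zn}=\tfrac12|z|^2\mathcal K+\tfrac12\operatorname{Re}(\bar z^2\Delta),
\qquad \Delta=\det(h_n+ih_{in}).
\]
Put $\mu=\sum\mu_j$, $\mathcal G=\sum\mu_j\delta_j^2\,u_j\otimes u_j$ and
$\kappa=\mathcal G(e,e)=\sum\mu_j\delta_j^2$. Up to $O(\delta^3)$, the action
$\sum\mu_j\,\mathrm{Area}(X+Y_j)$ is
\begin{equation}\label{area}
\int_\Sigma\Big(\mu+\frac\kappa2\mathcal K+\frac12\mathcal G(D\theta,D\theta)
-\sum_j\mu_j\operatorname{tr}h_{Y_j}
+\frac12\operatorname{Re}\sum_j\mu_j\bar z_j^2\Delta\Big).
\end{equation}

The last term is missing from eq.~(2) of \cite{A}, although it does not vanish
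for a bilayer. Take for instance a sphere of radius $r$ in $\mathbb R^3$. The
radial bilayer has area $8\pi(r^2+\delta^2)$ and the bilayer along the fourth
axis has area $8\pi r^2$, while $D\theta=0$ for both. We call a multilayer
\emph{balanced} if
\begin{equation}\label{bal}
\sum\mu_jz_j=\sum\mu_jz_j^2=0\quad\hbox{for all }\theta .
\end{equation}
This holds when the layers come in identical triples at $120^\circ$. Apart from
a topological term, (\ref{area}) is then the Nambu--Goto action plus a flat
toroidal $\sigma$-model. To include the model of \cite{A} in the discussion, we
omit the last term for the bilayer.

As in \cite{A}, we drop the higher orders in $\delta$. We \emph{define} the
quantum multilayer by free light-cone quantization in Minkowski signature. It has
two free transverse coordinates, and the $\sigma$-model is its internal
conformal field theory. A transverse rotation shifts $\theta$ along $e$. The
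propagator of $\theta$ is $-(4\pi)^{-1}\mathcal G^{-1}\log|z|^2$, and the
left-moving part of the spin current is $J=2\pi i\,\mathcal G(e,\partial\theta)$.
Hence $J(z)J(0)\sim k/z^2$, and the central charge and the level are
\begin{equation}\label{ck}
c=M,\qquad k=\pi\sum\mu_j\delta_j^2 .
\end{equation}
Phases attached to the winding sectors do not change these two numbers.

\section{Boosts}

Until the end of Section 5 the internal theory is general. One of its chiral
halves is given by:
\begin{itemize}
\item a unitary chiral algebra $V$, with stress tensor $L$ and central charge
$c$, whose only fields of weight zero are the constants;
\item a space $\mathcal H$ on which $V$ acts faithfully, and which is a sum of
unitary positive-energy representations;
\item a hermitian current $J\in V$ of level $k>0$, whose charge is the internal
spin.
\end{itemize}
We assume that a current whose charge vanishes on all of $\mathcal H$ is zero.
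This is true for a torus, because the momenta and windings span the space of
charges.

All modes are Fourier modes on the cylinder. If
$F(z)F'(0)\sim\sum_{j\ge0}z^{-j-1}F_{(j)}F'$, then
\begin{equation}\label{modes}
[F_m,F'_n]=\sum_{j\ge0}\frac{m^j}{j!}(F_{(j)}F')_{m+n},\qquad
(\partial F)_n=-nF_n .
\end{equation}
The Virasoro central term is thus $cm^3/12$, and two currents satisfy
$[B_m,C_n]=[B,C]_{m+n}+m(B,C)\delta_{m+n}$. The conjugate field is defined by
$\bar F_n=(F_{-n})^\dagger$. A field of positive weight whose non-zero modes all
vanish is zero, since its derivative vanishes.

We work at zero transverse momentum. The complex transverse oscillators obey
$[a_m,\bar a_n]=m\delta_{m+n}$ and $a_m^\dagger=\bar a_{-m}$. Their indices are
always non-zero. Put
\[
N=\sum_m\no{a_{-m}\bar a_m},\quad
S_X=\sum_m\frac1m\no{a_{-m}\bar a_m},\quad
A=\sum_{m,r}\frac1m\no{a_{-m}a_{-r}\bar a_{m+r}} .
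\]
The spin is $S=S_X+J_0$. The squared mass is proportional to $H=N+L_0-b$, where
$b$ is an unknown constant.

The only non-trivial Lorentz commutator is $[M^{1-},M^{2-}]=0$. Let $K$ be the
non-orbital part of $p^+(M^{1-}+iM^{2-})$, suitably normalized. This commutator
then becomes the little group relation \cite{GGRT,GSW}
\begin{equation}\label{little}
[K,K^\dagger]=2HS .
\end{equation}
The Noether charge $\int(X^iP^--X^-P^i)$ contributes $A+\sum a_{-m}L_m/m$ to $K$.
The spin density contributes the zero mode of a local chiral field. This field
has transverse spin one, and it has weight two by homogeneity in $p^+$. Up to a
derivative, the most general such field gives
\begin{equation}\label{K}
K=A+\sum_m\Big(\frac1m\,a_{-m}U_m+\bar a_{-m}C_m\Big)+W_0,\qquad U_m=L_m+mB_m .
\end{equation}
Here $B,C\in V$ are complex currents of $J$-charges $0$ and $2$, and $W\in V$ has
weight $2$ and charge $1$.

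\emph{We call the string Lorentz invariant if, in each chiral half,
(\ref{little}) holds for some $b$ and some $K$ of the form (\ref{K}).}

Replacing $W$ by $W-\partial(J_{(1)}W)$ does not change $W_0$, so we may assume
that
\begin{equation}\label{JW}
[J_m,W_n]=W_{m+n}.
\end{equation}
With $\bar U_m=L_m-m\bar B_m$, the adjoint of $K$ is
\[
K^\dagger=A^\dagger+\sum_m\Big(-\frac1m\,\bar a_{-m}\bar U_m+a_{-m}\bar C_m\Big)
+\bar W_0 .
\]
We need three commutators. The first two follow from a single contraction:
\begin{equation}\label{single}
[A,\bar a_{-l}]=\sum_{m+r=l}\frac rm\no{a_{-m}\bar a_{-r}},\qquad
[a_{-l},A^\dagger]=\sum_{m+r=l}\frac mr\no{a_{-m}\bar a_{-r}} .
\end{equation}
The third is the Lorentz anomaly of the bosonic string \cite{GGRT,GSW}, written
for $D=4$:
\begin{equation}\label{GGRT}
[A,A^\dagger]=2NS_X-\frac16\sum_m\Big(11m+\frac1m\Big)\no{a_{-m}\bar a_m}.
\end{equation}
We now put $[K,K^\dagger]-2HS$ in normal order with respect to the oscillators.
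It vanishes if and only if every coefficient vanishes on $\mathcal H$. The
quartic terms cancel by (\ref{GGRT}).

\medskip\noindent
\emph{Two oscillators.} For $l=m+r\ne0$, the coefficient of
$\no{a_{-m}\bar a_{-r}}$ is
\[
\frac{m^2U_l-r^2\bar U_l}{mrl}-\frac{[U_m,\bar U_r]}{mr}+[C_r,\bar C_m].
\]
Since
\[
[U_m,\bar U_r]=(m-r)L_l+m^2B_l+r^2\bar B_l-mr[B,\bar B]_l ,
\]
this coefficient equals $([B,\bar B]+[C,\bar C])_l$. Thus
$[B,\bar B]+[C,\bar C]=0$. Pairing with $J$ and using $[J,B]=0$ and $[J,C]=2C$,
we get $2(C,\bar C)=0$. Therefore $C=0$ and $[B,\bar B]=0$.

For $r=-m$ we have
\[
m^{-2}[U_m,\bar U_{-m}]=\frac{2L_0}m+\Big(\frac c{12}+(B,\bar B)\Big)m
+(B+\bar B)_0 .
\]
Adding the last term of (\ref{GGRT}) and subtracting the remaining part of
$2HS$, we find the coefficient of $\no{a_{-m}\bar a_m}$:
\[
\frac{c-22+12(B,\bar B)}{12}\,m+\frac{2b-1/6}{m}+(B+\bar B-2J)_0 .
\]
It must vanish for all $m$, so its three terms vanish separately. Hence
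$B=J+iI$, where $I$ is a hermitian current of charge zero. Put $\nu=(I,I)\ge0$
and $\hat c=c+12\nu$. Then
\begin{equation}\label{first}
b=\frac1{12},\qquad \hat c+12k=22 .
\end{equation}
The current $I$ is a linear dilaton term of the Chodos--Thorn type \cite{CT}.
The hermitian field $\Lambda=L-i\partial I$ generates a Virasoro algebra of
central charge $\hat c$, and
\[
U_m=\Lambda_m+mJ_m,\qquad \bar U_m=\Lambda_m-mJ_m .
\]

\medskip\noindent
\emph{One oscillator.} These terms vanish if and only if
\begin{equation}\label{one}
[\bar U_m,W_0]=0,\qquad [U_m,\bar W_0]=0 .
\end{equation}
The two equations are adjoint to each other, and the first one reads
$[\Lambda_m,W_0]=mW_m$. Commuting it with $J_n$ gives
\begin{equation}\label{primary}
[\Lambda_m,W_n]=(m-n)W_{m+n},\qquad [U_m,W_n]=(2m-n)W_{m+n}.
\end{equation}

\medskip\noindent
\emph{No oscillator.} Contracting the terms linear in the oscillators gives
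$\sum_{m>0}(U_{-m}\bar U_m-\bar U_{-m}U_m)/m$. The last condition is therefore
\begin{equation}\label{zero}
[W_0,\bar W_0]=2\Theta,\qquad
\Theta=\sum_{m>0}(\Lambda_{-m}J_m+J_{-m}\Lambda_m)
+\Big(\Lambda_0-\frac1{12}\Big)J_0 .
\end{equation}
With $C=0$ there are no other terms. Lorentz invariance is thus equivalent to
(\ref{first}), (\ref{one}) and (\ref{zero}).

\section{Thickness}

Equation (\ref{zero}) expresses a commutator of the unknown field $W$ in terms
of $\Lambda$ and $J$ alone. The Jacobi identity turns this into a condition on
$\hat c$ and $k$. Put $\rho=(I,J)\in\mathbb R$. Then
\begin{align*}
[U_m,U_n]&=(m-n)U_{m+n}+\gamma m^3\delta_{m+n},&
\gamma&=\hat c/12-k-2i\rho,\\
[U_m,J_n]&=-nJ_{m+n}+\beta m^2\delta_{m+n},&\beta&=k+i\rho .
\end{align*}
For any field $F$, write
\[
(FJ)_m=\sum_{q\ge0}F_{m-q}J_q+\sum_{q<0}J_qF_{m-q}.
\]
Then $\Theta=(UJ)_0-J_0/12$, because the terms quadratic in $J$ cancel. For
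$m+n\neq0$ we have
\begin{equation}\label{UUJ}
[U_n,(UJ)_m]=(2n-m)(UJ)_{m+n}+\beta n^2U_{m+n}
+\Big(\gamma n^3+\frac{n^3-n}6\Big)J_{m+n}.
\end{equation}
The last fraction comes from restoring the ordering. For $n>0$, the terms
$(n-q)J_qU_{m+n-q}$ with $0\le q<n$ are out of order, and
$\sum q(n-q)=(n^3-n)/6$. For $n<0$, the terms with $n\le q<0$ give the same
polynomial.

Define $\Theta_m=\frac12[W_m,\bar W_0]$. By (\ref{one}), (\ref{primary}) and
(\ref{zero}),
\begin{equation}\label{three}
\Theta_0=\Theta,\qquad [U_n,\Theta_m]=(2n-m)\Theta_{m+n}.
\end{equation}
The case $m=0$, together with (\ref{UUJ}), determines all these operators:
\begin{equation}\label{Theta}
\Theta_n=(UJ)_n+\frac\beta2\,nU_n+\Big(\zeta n^2-\frac1{12}\Big)J_n,\qquad
\zeta=\frac\gamma2+\frac1{12}.
\end{equation}
The case $m=n=1$ is then a constraint. Indeed,
\begin{align*}
[U_1,\Theta_1]&=(UJ)_2+\beta U_2+(\gamma-\zeta+\tfrac1{12})J_2,\\
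\Theta_2&=(UJ)_2+\beta U_2+(4\zeta-\tfrac1{12})J_2 ,
\end{align*}
and the difference is $-3\zeta J_2$. Since $k>0$, we have $J_2\neq0$, so
$\zeta=0$. Taking real and imaginary parts gives
\begin{equation}\label{second}
\hat c=12k-2,\qquad\rho=0 .
\end{equation}
The two conditions (\ref{first}) and (\ref{second}) have a single solution:
\begin{equation}\label{sol}
k=1,\qquad c=10-12\nu .
\end{equation}
By (\ref{ck}), a multilayer must have $\sum\mu_j\delta_j^2=1/\pi$. With
$\mu=1/2\pi\alpha'$, its mean square radius is $2\alpha'$. For two layers of
tension $\mu_1$ this would be the value $\delta_0^2=1/2\pi\mu_1$ of \cite{A}.

However, $c=1$ is not allowed. If $I=0$ then $c=10$. If $I\ne0$, then $I$ and
$J$ are two orthogonal commuting currents, so $c\ge2$.

Finally, unitarity gives $L_0\ge J_0^2/2-c/24$, that is,
\[
H\ge N+\tfrac12(J_0^2-1+\nu).
\]
A massless state therefore has $N=0$ and $|S|\le\sqrt{1-\nu}$ in each half. If
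both halves carry a spin current, helicity two requires $\nu=0$ in both, and
hence $c=10$.

\section{Fermions}

Since $k=1$, we can write $J=\partial\varphi$ with
$\varphi(z)\varphi(0)\sim\log z$. Then $\psi=e^{\varphi}$ is a free complex
fermion. By (\ref{JW}) we can extract the exponential from $W$ in the usual way
\cite{DL}:
\[
W=\psi G,\qquad \bar W=\bar G\bar\psi .
\]
The fields $G$ and $\bar G$ are fermionic and have regular products with $J$. By
(\ref{primary}), they are primary of weight $3/2$ for
$\hat L=\Lambda-\frac12J^2$, which has central charge $9$. It remains to show
that $G$ is real and that its square is $\hat L$.

\medskip\noindent
\emph{Reality.} A field of charge $2$ has weight at least $2$, and at weight $2$
it is a constant multiple of $e^{2\varphi}$. So $W(z)W(0)$ has at most a double
pole, with coefficient $E=\varepsilon e^{2\varphi}$. By symmetry its simple pole
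is $\partial E/2$, and
\[
[W_m,W_n]=\tfrac12(m-n)E_s,\qquad s=m+n .
\]
The Jacobi identity gives
\begin{equation}\label{jac}
\tfrac12(m-n)[E_s,\bar W_0]=2[\Theta_m,W_n]-2[\Theta_n,W_m],
\end{equation}
where now $\Theta_m=(UJ)_m+mU_m/2-J_m/12$. From (\ref{JW}) and (\ref{primary}),
\[
[(UJ)_m,W_n]=\sum_{p\ge n}U_{s-p}W_p+\sum_{p<n}W_pU_{s-p}
+\sum_q(2m-n-2q)\no{W_{s-q}J_q},
\]
where the last sum is ordered as in $(WJ)_s$. Take $m>n$ and subtract the same
expression with $m$ and $n$ exchanged. The first two sums leave
\[
\sum_{p=n}^{m-1}[U_{s-p},W_p]=\tfrac12(m-n)(s+3)W_s ,
\]
and the third leaves $3(m-n)(WJ)_s$. The term $mU_m/2$ of $\Theta_m$ adds
$(m-n)sW_s$, and the term $J_m/12$ drops out. Hence (\ref{jac}) becomes
\[
[E_s,\bar W_0]=12(WJ)_s+6(s+1)W_s .
\]
Now commute with $J_t$, using $[J_t,E_s]=2E_{s+t}$, $[J_t,\bar W_0]=-\bar W_t$
and $[J_t,(WJ)_s]=(WJ)_{s+t}+tW_{s+t}$. This gives
\[
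[E_s,\bar W_t]=12(WJ)_{s+t}+6(s+1)W_{s+t}.
\]
Comparison with (\ref{modes}) at fixed $s+t$ shows that $E_{(1)}\bar W=6W$. On
the other hand, the double pole of
$\varepsilon e^{2\varphi}(z)\,\bar Ge^{-\varphi}(0)$ is $\varepsilon\psi\bar G$,
up to a sign. So $G$ is a constant multiple of its conjugate. After absorbing a
phase into $\psi$, we have $\bar G=G$.

\medskip\noindent
\emph{The square of $G$.} Fermi statistics and the weight of $G$ imply
\[
G(z)G(0)=\frac x{z^3}+\frac Rz+\frac12\partial R+O(z),
\]
where $x$ is a number and $R$ is a field of weight two commuting with $J$. We
multiply this by $\psi(z)\bar\psi(0)=z^{-1}\no{e^{\varphi(z)-\varphi(0)}}$. Up to
a derivative, the simple pole of the product is $xJ^3/6+JR$. Thus
\begin{equation}\label{res}
[W_0,\bar W_0]=\Big(\frac x6J^3+JR\Big)_0 .
\end{equation}
The operator $\Theta$ is the zero mode of the regular part of $J(z)\Lambda(0)$
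at $z=0$. Its term $-J_0/12$ is the finite part of $\sum_{q>0}qe^{-qz}J_0$.
Therefore
\begin{equation}\label{local}
2\Theta=(J^3+2J\hat L)_0 .
\end{equation}
We equate (\ref{res}) and (\ref{local}) and commute with $J_m$, $m\ne0$. This
gives $\frac x2J^2+R=3J^2+2\hat L$. As $R$ and $\hat L$ commute with $J$, we
obtain $x=6$ and $R=2\hat L$:
\begin{equation}\label{susy}
G(z)G(0)\sim\frac6{z^3}+\frac{2\hat L}z .
\end{equation}
This is the $N=1$ superconformal algebra with central charge $9$.

Conversely, suppose that (\ref{sol}) holds with $\rho=0$, and that $V$ contains
$W=\psi G$ with $G$ a real supercurrent for $\hat L$. Take $B=J+iI$, $C=0$ and
$b=1/12$. Then (\ref{first}) holds, and (\ref{one}) holds because $W$ is primary
for $\Lambda$ and $J$. Equation (\ref{zero}) follows from (\ref{res}) and
(\ref{local}). We have proved the following.

\medskip\noindent
{\bf Theorem.} {\em Let $(V,\mathcal H,J)$ be as in Section 3, with $k>0$. Then
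(\ref{little}) has a solution of the form (\ref{K}) if and only if the following
three conditions hold:
\begin{itemize}
\item $k=1$, so that $J$ is the current of a free complex fermion $\psi$;
\item $c=10-12(I,I)$ for a hermitian current $I$, possibly zero, which is
neutral and orthogonal to $J$;
\item $V$ contains $\psi G$, where $G$ is a real $N=1$ supercurrent for
$L-i\partial I-\frac12J^2$ and has a regular product with $J$.
\end{itemize}
In particular, a Lorentz invariant multilayer has $\sum\mu_j\delta_j^2=1/\pi$
and $2\le M\le10$. It has $M=10$ if its spectrum contains a massless graviton.
The bilayer is not Lorentz invariant at any thickness.}

\section{Spectrum}

We now build a multilayer which satisfies these conditions. It has:
\begin{itemize}
\item ten angles $\theta_1,\dots,\theta_4,\eta_1,\dots,\eta_6$ of period $2\pi$,
with $e=(1,1,1,1,0,\dots,0)$;
\item three labelled layers $z=\delta e^{i(\vartheta+2\pi l/3)}$, $l=0,1,2$, of
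tension $\mu/12$, for each $\vartheta\in\{\theta_1,\theta_2,\theta_3\}$;
\item three such layers of tension $\mu/96$ for each of the eight phases
$\vartheta=\theta_4$, $\theta_4+\eta_a$ ($a=1,\dots,6$) and
$\theta_4-\sum\eta_a$;
\item a common radius $\delta$, with $\mu\delta^2=1/\pi$.
\end{itemize}
These 33 layers have total tension $\mu$ and satisfy (\ref{bal}). The cross
terms $d\theta_4\,d\eta_a$ cancel, and
\[
\mathcal G=\frac1{4\pi}\sum_{i=1}^4d\theta_i^2
+\frac1{32\pi}\Big(\sum_ad\eta_a^2+\big(\sum_ad\eta_a\big)^2\Big).
\]
So $c=10$ and $k=1$.

We still have to weight the winding sectors, and this can be done geometrically.
Each unit normal $y_i=e^{i\theta_i}n$ frames the surface. Along a simple closed
curve of $\Sigma$, the unit tangent, its normal in $\Sigma$, $y_i$ and $iy_i$
form a loop of four-frames. Let $q_i=1$ if this loop is contractible and $q_i=0$
otherwise. This defines a quadratic form on $H_1(\Sigma;\mathbb Z_2)$, whose Arf
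invariant is Pontryagin's invariant of the framed surface \cite{P}. We weight
each configuration by
\begin{equation}\label{sign}
\prod_{i=1}^4(-1)^{\operatorname{Arf}q_i}.
\end{equation}
Signs of this kind are familiar in bosonization \cite{AGBMNV}, and they occur
for framed surface defects \cite{PP}. Here no spin structure has to be chosen,
since (\ref{sign}) depends only on the position of the layers.

In the light-cone gauge, $n$ is the normal induced by a fixed transverse axis.
The corresponding four-frame is obtained from a constant one by two null
rotations and a boost. Their parameters lie in a contractible space, so $q=1$ on
both cycles of the torus when $\theta_i$ does not wind. If $\theta_i$ winds $w$
times in space and $w'$ times in time, its sign is therefore
$(-1)^{(1+w)(1+w')}$.

Poisson resummation in $w'$ shows that the momentum $p$ conjugate to $\theta_i$
lies in $\mathbb Z+(1+w)/2$. It also leaves in the trace the sign
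$(-1)^{1+w}=(-1)^{2p}$. For the metric $d\theta_i^2/4\pi$, the left and right
conformal weights are $\lambda^2/2$ and $\tilde\lambda^2/2$, with
\[
\lambda=p+\frac w2,\qquad\tilde\lambda=p-\frac w2 .
\]
These two charges range independently over $\mathbb Z+\frac12$. Each $\theta_i$
thus gives the Hilbert space of one periodic Dirac fermion of transverse spin
$\frac12$. The internal spin is $\sum p_i$, so (\ref{sign}) counts exactly the
states of half-integer spin as fermions. The $\eta_a$ give an ordinary
six-torus.

The left-moving algebra contains six orthonormal currents $P^a$ built from the
$\eta_a$. It also contains the vertex operators of the lattice $D_4$ of integer
vectors with even sum, which shift $\lambda\in(\mathbb Z+\frac12)^4$. We now use
triality, as in \cite{GSW}. In the orthonormal basis
\begin{align*}
v_0&=\tfrac12(1,1,1,1),&v_1&=\tfrac12(1,1,-1,-1),\\
v_2&=\tfrac12(1,-1,1,-1),&v_3&=\tfrac12(1,-1,-1,1),
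\end{align*}
$D_4$ is again the lattice of integer vectors with even sum, and
$J_0=v_0\cdot\lambda$. The exponential of $v_0$ is $\psi$. Those of
$\pm v_1,\pm v_2,\pm v_3$ form six real fermions $\chi^a$. All bilinears in
these fermions belong to $V$. Hence $V$ contains
\[
W=\psi G,\qquad G=\sum_{a=1}^6\chi^aP^a ,
\]
and $G$ satisfies (\ref{susy}) with $I=0$. The same holds for the right-movers.
By the Theorem, this multilayer is Lorentz invariant.

Its mass operator is
\[
H=(\hbox{total oscillator level})+\tfrac12\sum_a(P_0^a)^2
+\tfrac12(\lambda^2-1),
\]
and $\lambda^2\ge1$. It follows that:
\begin{itemize}
\item there is no tachyon;
\item bosons and fermions are equally numerous at each mass, since
$\lambda_1\to-\lambda_1$ preserves $H$ and changes the spin by a half-integer;
\item there are $256$ massless states, $\lambda_i,\tilde\lambda_i=\pm\frac12$,
of which $\binom8j$ have helicity $2-j/2$.
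\end{itemize}
The fields, the Hilbert space and the generators (\ref{K}) are those of the
light-cone Green--Schwarz type II string on a six-torus. The multilayer
therefore carries its $N=8$ super-Poincar\'e algebra \cite{GSW}.

\section{Conclusion}

The geometric picture of \cite{A} does lead to a consistent superstring in four
dimensions, once the bilayer is replaced by a suitable multilayer with ten
angles. The thickness, the fermions and the supercurrent then follow from
Lorentz invariance.

The Theorem applies beyond layers. If $J=0$, there are no charged fields and
Section 3 gives only $\hat c=22$. Each half of a Lorentz invariant string of the
type considered here is thus either bosonic or $N=1$ superconformal.

It also bears on the axionic string. The dual of a single angle is a
world-sheet axion, with coupling $Q^2=k/4\pi$ in the normalization of
\cite{DG,DDHM}. For $\hat c=1$, condition (\ref{first}) gives $k=7/4$, which is
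their value $Q^2=7/16\pi$. Condition (\ref{second}) requires $k=1/4$. The
axionic coupling therefore admits no Lorentz invariant free light-cone
quantization. This does not address the perturbative argument of \cite{DG} for
scattering on an infinite string.

All our statements concern the free string, with the action truncated at order
$\delta^2$ and Lorentz generators of the local form (\ref{K}). We make no claim
about the untruncated area, or about a description of string interactions by
layers.

\end{document}
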